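# Low-Density Limit of a Fermionic Chain with a Microscopic Bath: Exact Kinetics and Thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the free fermionic chain with interacting bath sites for which Sedlmayr, Ren, Gebhard, and Sirker reported numerical evidence of thermalization. For the infinite chain with arbitrary fixed nonzero couplings, we determine the correlation functions after a quench in the limit of low density $\rho$, at all times of order $1/\rho$. They are those of a classical Markov gas whose collision probabilities come from the exact two-particle $S$ matrix. The main step is an algebraic proof that different collision histories cannot interfere. In an explicit range of couplings we then prove that the long-time correlations differ from their grand canonical values by at most a constant times the initial relative entropy. An initial deviation of size $\theta$ is thus reduced to $O(\theta^2)$. No disorder, weak-coupling limit, or spectral hypothesis is used.

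*Introduction.—*The Schrödinger equation is reversible, yet a large isolated system is expected to forget everything about its initial state except a few conserved densities. Sedlmayr *et al.* [1] tested this expectation on a chain of free fermions hybridized with interacting bath sites. Their data for 51 sites, extrapolated in time, agree with the grand canonical ensemble at half filling. At low density the relaxation was too slow to follow. Their Hartree–Fock equations conserve the total occupation of each momentum and cannot describe it.

The later thermalization theorems closest to this setting are of two kinds. (a) Results for general interacting Hamiltonians need hypotheses on degenerate energy gaps, and an initial state that is typical of the thermal ensemble or has nearly maximal diagonal entropy [2,3]. (b) Unconditional results concern free fermions, possibly with a perturbation that vanishes with the system size [4,5], or nonlocal random couplings [6]. Reference [5] names genuinely interacting systems as a remaining challenge.

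Kinetic theory offers another route, and for classical dilute gases it is rigorous [7]. For quantum gases with pair interactions, the results known to us control parts of a perturbation series [8] or near-equilibrium correlations at weak coupling [9]. Complete quantum low-density theorems treat one test system in an ideal gas or among fixed scatterers [10].

Here we carry out the low-density limit for the unmodified Hamiltonian of Ref. [1], far from equilibrium and for arbitrarily many mean free times. To our knowledge this is the first such derivation for a clean interacting quantum lattice gas with momentum-changing collisions. The physical picture is not new. Classical trajectories joined by quantum collisions go back to Sachdev and Damle [11]. Later work keeps the collision amplitudes [12] or replaces them by probabilities as an approximation [13]. Reference [14] identified interband collisions as a thermalization mechanism in one dimension.

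*Closed quantum systems.—*We take the infinite volume first, then $\rho\to0$ at fixed $\tau=\rho t$, and finally $\tau\to\infty$. In one dimension the light cone of a local observable then contains only $O(\tau)$ particles on average. The problem becomes one of finitely many distant wave packets.

Each collision splits the wave function into branches. If two branches later reached the same phase-space point, their amplitudes would add and the limit would not be Markovian. This happens on quantum graphs, and its absence is a hypothesis in the theory of ray splitting [15]. We prove that it does not happen here. Entropy production arguments of the kind developed for stochastic systems [16] then become available for a closed one.

*Model Hamiltonian.—*On the infinite lattice,

$$
H=-J\sum_j(c_j^\dagger c_{j+1}+\mathrm{H.c.})+\gamma\sum_j(s_j^\dagger c_j+\mathrm{H.c.})+V\sum_j\big(s_j^\dagger s_j-\tfrac12\big)\big(s_{j+1}^\dagger s_{j+1}-\tfrac12\big), \tag{1}
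$$

with real nonzero $J,\gamma,V$. We add $V$ times the particle number, which does not affect the observables below. The interaction is then $V\sum_js_j^\dagger s_js_{j+1}^\dagger s_{j+1}$, and the quadratic part $H_0$ has matrix and bands

$$
h(k)=\begin{pmatrix}\varepsilon_k+V&\gamma\\ \gamma&0\end{pmatrix},\qquad
\zeta(k,\pm)=\tfrac12\Big[\varepsilon_k+V\pm\sqrt{(\varepsilon_k+V)^2+4\gamma^2}\Big],
$$

where $\varepsilon_k=-2J\cos k$. We write $p=(k,\pm)$, $\int dp=\sum_\pm\int dk/2\pi$, and $v=d\zeta/dk$. The eigenvectors are $u=(u_c,u_s)^T=(\zeta,\gamma)^T/\sqrt{\zeta^2+\gamma^2}$.

With $(a_{j1},a_{j2})=(c_j,s_j)$, the observables are $[\mathsf C_j(t)]_{lm}=\langle a_{0m}^\dagger a_{jl}\rangle_t$. The initial state is the number-conserving Gaussian state with one-particle density matrix $\rho\,\mathsf F(k)$. Here $\mathsf F\ge0$ is any continuous $2\times2$ matrix function with $\int\operatorname{tr}\mathsf F\,dk/2\pi=1$. Its band occupations are $f(p)=u^T\mathsf F u$.

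A pair $\alpha=\{p_1,p_2\}$ has total momentum $K$ modulo $2\pi$ and energy $E$. The pairs with the same $(K,E)$ are its *channels*. At fixed $K$ the interaction has rank one, with form factor $\varphi=u_s(p_1)u_s(p_2)(e^{ik_2}-e^{ik_1})$. For a perturbation $V|b\rangle\langle b|$ the wave operators exist and are complete, and $S(E)=1-2\pi iT|b(E)\rangle\langle b(E)|$ in the spectral representation [17]. In our case

$$
\frac1T=\frac1V-\frac12\sum_{\text{bands}}\int\frac{dk_1}{2\pi}\frac{|\varphi|^2}{E+i0-\zeta_1-\zeta_2}\bigg|_{k_2=K-k_1},
$$

and the transition probabilities form the symmetric stochastic matrix

$$
r_{\alpha\alpha'}=\big|\delta_{\alpha\alpha'}-iT\sqrt{\lambda_\alpha\lambda_{\alpha'}}\big|^2,\qquad \lambda_\alpha=\frac{|\varphi|^2}{|v_1-v_2|}. \tag{2}
$$

*Results.—*Consider point particles on the real line moving with velocities $v(p)$. When two meet in channel $\alpha$, they leave in channel $\alpha'$ with probability $r_{\alpha\alpha'}$, independently of the past. A sequence of outcomes is a *history*. Start from the Poisson process of intensity $f(p)\,dx\,dp$, and let $F_\tau(p)\,dx\,dp$ be the intensity at time $\tau$.

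**Theorem 1.** *For all nonzero $J,\gamma,V$, all $\mathsf F$, all $j$, and all $\tau>0$,*

$$
\lim_{\rho\to0}\rho^{-1}\mathsf C_j(\tau/\rho)=\int dp\;e^{ikj}F_\tau(p)\,u(p)u(p)^T. \tag{3}
$$

Recollisions are not rare in one dimension, and the gas retains all of them. Probabilities can replace amplitudes because of the following fact.

**Proposition.** *For almost all $(k_1,\dots,k_n)$, two finite histories that start from the same positions and wave numbers, and differ in an outcome or in the initial bands, end with different sets $\{p_1,\dots,p_n\}$.*

For thermalization we need collisions that transfer particles between the bands. They exist if

$$
(|V|-2|J|)^2+4\gamma^2<16J^2. \tag{4}
$$

This includes the values $J=V=1$ and $\gamma=0.2,\,0.6,\,1$ of Ref. [1]. Let $M=ze^{-\beta\zeta}$, with $\beta\in\mathbb R$, have the same particle number and energy as $f$, and put

$$
I(g)=\int dp\,\big[g\ln(g/M)-g+M\big].
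$$

**Theorem 2.** *Assume (4). Every sequence $\tau_n\to\infty$ has a subsequence along which $F_{\tau_n}$ converges weakly in $L^1$. Each limit $F_\infty$ has the following properties.*

*(a) It is the mean of a random distribution $g$ with $\mathbb E\,I(g)\le I(f)$. Almost surely $g$ satisfies detailed balance,*

$$
g(p_1)g(p_2)=g(p_1')g(p_2')\quad\text{for almost all collisions}, \tag{5}
$$

*and either has the form $z'e^{-\beta'\zeta}$ or vanishes on an entire band.*

*(b) $\|F_\infty-M\|_1\le C_MI(f)$, where $C_M$ depends only on $M$ and the couplings.*

Together the theorems give

$$
\limsup_{\tau\to\infty}\,\lim_{\rho\to0}\Big\|\rho^{-1}\mathsf C_j(\tau/\rho)-\int\frac{dk}{2\pi}e^{ikj}\,ze^{-\beta h(k)}\Big\|\le C_MI(f). \tag{6}
$$

The integral is the leading term in the fugacity expansion of the grand canonical ensemble, with the temperature fixed by energy conservation. If $|f/M-1|\le\theta$, then $I(f)\le\theta^2$. The entire first-order deviation from equilibrium therefore relaxes, whatever its shape. In the Hartree–Fock equations of Ref. [1] its part in $f(k,+)+f(k,-)$ survives forever.

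The last alternative in (a) cannot be dropped. If $f$ is supported close to the bottom of the lower band, strict convexity leaves only the trivial channel, and $F_\tau=f$.

*Conclusions.—*The dilute limit of (1) is an explicit irreversible process on the time scale $1/\rho$, at full interaction strength. Under (4) it approaches detailed balance from every initial distribution, and the grand canonical correlations up to second order in the initial deviation.

Several questions remain open. We have not shown that the remainder in (6) vanishes for strictly positive $f$, which would require excluding large domains with different local equilibria. We give no relaxation rate in $\tau$ and do not exchange the two limits. Half filling and the degenerate Fermi seas simulated in Ref. [1] are outside the theorems.

The appendices contain the proofs.

## A. Two-particle kinematics

With $w=e^{ik}$, the one-particle states lie on the complex curve

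$$
X:\quad w+w^{-1}=\Theta(\zeta):=(V-\zeta+\gamma^2/\zeta)/J. \tag{A1}
$$

It is smooth and irreducible because $\Theta^2-4$ has four simple zeros. The velocity $v=iw\,d\zeta/dw$ is a nonconstant rational function on $X$. We need the following lack of symmetry.

**(S)** No translation $(w,\zeta)\mapsto(w_0w,\zeta_0+\zeta)$ other than the identity, and no reflection $(w,\zeta)\mapsto(w_0/w,\zeta_0-\zeta)$, maps an arc of $X$ into $X$.

Such a map would preserve $X$. Since $\zeta$ takes every value except $0$, we must have $\zeta_0=0$. Then (A1) gives $w_0=1$ for a translation and $V=0$ for a reflection.

Let $\Bbbk$ be the algebraic closure of $\mathbb Q(J,\gamma,V)$. Call $n$ points of $X$, with coordinates in any extension of $\Bbbk$, *independent* if they generate a field of transcendence degree $n$. Since $\Bbbk$ is countable, almost every $n$-tuple of physical states is independent.

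For $a,b\in X$ put $W=w_aw_b$, $E=\zeta_a+\zeta_b$, $P=\zeta_a\zeta_b$, and $\kappa=(W+1)^2/4W$. For $W\ne\pm1$, the two equations (A1) are equivalent to

$$
w_a=\frac{W\Theta_a-\Theta_b}{W-W^{-1}},\qquad w_a^{-1}=\frac{\Theta_b-W^{-1}\Theta_a}{W-W^{-1}}.
$$

These are compatible exactly when $(1-\kappa)(\Theta_a+\Theta_b)^2+\kappa(\Theta_a-\Theta_b)^2=16\kappa(1-\kappa)$, that is, when

$$
(1-\kappa)\big[(E-2V)P-\gamma^2E\big]^2+\kappa(E^2-4P)(P+\gamma^2)^2=16J^2\kappa(1-\kappa)P^2.
$$

For generic $(W,E)$ the unordered pairs thus correspond to the roots of a cubic. The other two roots $P',P''$ have sum and product

$$
\Sigma=\frac{(1-\kappa)(E-2V)^2+\kappa E^2}{4\kappa}-2\gamma^2-4J^2(1-\kappa)-P,\qquad \Pi=\frac{\gamma^4E^2}{4\kappa P}.
$$

The energies in the other two pairs are the roots of

$$
(\zeta^2-E\zeta+P')(\zeta^2-E\zeta+P''), \tag{A2}
$$

a quartic over $\Bbbk(a,b)$. Each root determines its pair rationally. Define the rational functions

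$$
D=(P'-P'')^2=\Sigma^2-4\Pi,\qquad N=(E^2-4P')(E^2-4P'')=E^4-4E^2\Sigma+16\Pi .
$$

**Lemma 1.** *(a) Each of $D$ and $N$ vanishes to first order along some irreducible curve in $X^2$ on which neither $a$ nor $b$ is constant.*

*(b) If $a,b$ are independent, the three pairs are distinct and any two of their six points are independent. In particular, the six velocities are distinct.*

*Proof.* (a) Let $w_b\to0$ with $w_a=W/w_b$, on the branches where $\zeta_a,\zeta_b\to0$. There $\zeta\sim\gamma^2/[J(w+w^{-1})]$, so $E^2/P\to4\kappa$ and $\Pi\to\gamma^4$. With $B=(1-\kappa)(V^2-4J^2\kappa)$ we find

$$
\Sigma\to B/\kappa-2\gamma^2,\qquad D\to B(B-4\gamma^2\kappa)/\kappa^2 .
$$

The quadratic $B-4\gamma^2\kappa$ is positive at $\kappa=0$ and negative at $\kappa=1$. It has a simple root in between, where $B\ne0$ and $d\kappa/dW\ne0$. By Hurwitz's theorem, $D(\cdot,b)$ has a simple zero with $W$ near a fixed nonzero value. This zero moves with $b$, since $w_a\to\infty$.

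Next let $\zeta_b\to\infty$ with $w_b\sim-\zeta_b/J$, and take $w_a=\xi\zeta_b/J$ on the branch $\zeta_a\to0$. Then $\kappa\sim-\xi E^2/4J^2$, $P\to\gamma^2/\xi$, $\Pi=O(1)$, and $\Sigma\sim-\xi E^2$. Hence $N/E^4\to1+4\xi$, and the same argument applies at $\xi=-1/4$.

(b) By (a), $D$ is not a square in $\Bbbk(a,b)$, so $P,P',P''$ are distinct. Each pair is independent because $W$ and $E$ are algebraically independent. Suppose that $a$ depends on a point $a'$ of another pair $\{a',b'\}$. The differentials

$$
dE-v_b\,dK=(v_a-v_b)\,dk_a,\qquad dE-v_{b'}\,dK=(v_{a'}-v_{b'})\,dk_{a'}
$$

are then proportional. So $v_b=v_{b'}$, and $b$ depends on $b'$. The quantities $w_{a'}/w_a=w_b/w_{b'}$ and $\zeta_{a'}-\zeta_a=\zeta_b-\zeta_{b'}$ are algebraic over both $\Bbbk(a)$ and $\Bbbk(b)$, and therefore lie in $\Bbbk$. They define a translation preserving $X$. By (S) the two pairs coincide, a contradiction. ∎

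## B. Absence of interference

A *move* on $n$ independent points destroys two of them and creates one of the other two pairs with the same $(W,E)$. The resulting points are again independent. A chain of moves $Z_0\to\dots\to Z_m$ is *reduced* if no move destroys precisely the two particles created by one earlier move. The reverse of a reduced chain is reduced. The nontrivial collisions of a history form a reduced chain, because two straight lines cross only once.

**Lemma 2.** *In a reduced chain, the quartic (A2) of move $i$ is irreducible over $\mathbb L_{i-1}=\Bbbk(Z_0,\dots,Z_{i-1})$. In particular, every created point differs from all earlier points.*

*Proof.* Assume the claim for all reduced chains of length $m\ge0$, and let move $m+1$ destroy $a,b\in Z_m$. It suffices to show that neither $D(a,b)$ nor $N(a,b)$ is a square in $\mathbb L_m$. Then $P'$ has degree two, and $E^2-4P'$ is not a square in $\mathbb L_m(P')$ because its norm is $N$. The roots of (A2) then have degree four.

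Let $\Gamma$ be the curve of Lemma 1(a) for $D$ or for $N$. Let $\nu$ be the valuation on $\Bbbk(Z_m)\cong\Bbbk(X^n)$ given by the order of vanishing along $\Gamma\times X^{n-2}$. We extend $\nu$ without ramification along the reversed chain $Z_m\to\dots\to Z_0$. The function in question then still has valuation one in $\mathbb L_m$ and is not a square.

At every stage we maintain the following property:

> The residues of the $n$ current points are transcendental points of $X$ with total transcendence degree $n-1$. Any two are independent, unless they belong to the original particles $a$ and $b$.

It holds at the start by the choice of $\Gamma$. The next backward move destroys a pair other than $\{a,b\}$, because the chain is reduced. The residues of this pair are therefore independent, so its quartic has integral coefficients and separable reduction. The quartic is irreducible by the induction hypothesis for the reversed chain. By Hensel's lemma, $\nu$ has an unramified extension for each root of the reduction. We may thus choose which of the two candidate pairs is the residue of the created pair.

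Among the $n-2$ spectators, at most one has a residue algebraic over the residues of the destroyed pair. Otherwise the total transcendence degree would be at most $n-2$. By Lemma 1(b), this spectator depends on at most one of the four candidate points. Choose a candidate pair that avoids that point. The property is preserved. ∎

*Proof of the Proposition.* Take independent initial momenta. Different initial bands give different total energies, so assume that the bands agree.

Assign to a move $\alpha\to\alpha'$ the element $[\alpha']-[\alpha]$ of the free abelian group on pairs, and sum along chains. In a chain that is not reduced, two moves $\alpha\to\alpha'\to\alpha''$ can be merged, or canceled if $\alpha''=\alpha$. This preserves the endpoints and the sum. By Lemma 2 a nonempty reduced chain is never closed. Every closed chain therefore has sum zero, and two histories with the same endpoint have the same sum.

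In a reduced chain all destroyed pairs and all created pairs are distinct from one another, by Lemma 2 and reducedness. The sum thus determines both collections.

Suppose that two different histories have the same endpoint, and consider the first collision at which they differ. One of them, say the first, makes a move $\alpha\to\alpha'$ there. The second must also destroy $\alpha$. These two particles meet only once, so it does so at this collision, by the move $\alpha\to\alpha''$ to the third pair. It must also create $\alpha'$, necessarily from $\alpha$ or $\alpha''$. But $\alpha$ is destroyed only once, and the created pair $\alpha''$ is never destroyed. This is a contradiction. ∎

**Lemma 3.** *For an independent physical pair, all entries of (2) are positive.*

*Proof.* Only $r_{\alpha\alpha}$ is in question. Since $\operatorname{Im}T^{-1}=\frac12\sum\lambda$, its vanishing would imply $\lambda_\alpha=\lambda_{\alpha'}+\lambda_{\alpha''}$, with $\lambda=0$ for unphysical channels. We may assume $\lambda_{\alpha'}>0$. Up to sign, $\lambda$ is the rational function $|\varphi|^2/(v_1-v_2)$, which is odd under exchange of the particles. By Lemma 2 there is a field automorphism that fixes both points of $\alpha$ and exchanges those of $\alpha'$. It gives $\lambda_\alpha=-\lambda_{\alpha'}\pm\lambda_{\alpha''}$, which contradicts the first relation. ∎

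## C. The classical gas

Describe a particle by its world line, that is, by $p$ and its intercept $x$ at time zero. If two lines cross at $(y,t)$, then

$$
x_1dk_1+x_2dk_2=y\,dK-t\,dE,\qquad dx_1dx_2\,dk_1dk_2=dy\,dt\,dK\,dE. \tag{C1}
$$

A collision changes the channel at fixed $(y,t,K,E)$. It therefore preserves Lebesgue measure, and at fixed momenta it acts linearly and invertibly on the intercepts. Coincidences such as simultaneous collisions have measure zero.

Since $r$ is symmetric, a history has the same probability as its reverse. The probabilities of all histories ending in a given configuration thus add up to at most one. Upper bounds on the phase-space density are therefore preserved.

Fix $\bar v>\max|v|$. Call a configuration *crowded* if three particles lie in an interval of length $2\bar v\delta$. Inspect the gas at times $0,\delta,2\delta,\dots$ and stop it if it is crowded. Until then each particle collides at most once per step, since a second collision would have three particles in its backward cone. There are therefore finitely many histories up to time $\tau$.

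For $n$ particles with a bounded, compactly supported initial density, the stopping probability is $O(\delta^2)$ per step and $O(\delta)$ in total. Letting $\delta\to0$ shows that the finite gas is almost surely well defined. The bound on the velocities then defines the infinite gas, and shows that $\int F_\tau\,dp$ and $\int\zeta F_\tau\,dp$ are constant.

Let $\mathbb G$ be the Poisson law of intensity $M\,dx\,dp$, and let $\triangle_R=\{(y,t):t\ge0,\ |y|+\bar vt\le R\}$. Every line meeting $\triangle_R$ has its intercept in $[-R,R]$. Performing the collisions inside $\triangle_R$ defines a Markov kernel $\mathcal K_R$ on configurations of such lines. This kernel preserves $\mathbb G$, by the bound above and the conservation of $\prod_iM(p_i)$. The same holds for truncated triangles, so $\mathbb G$ is stationary.

## D. Low-density limit

We prove Theorem 1. The limits are taken in the order $\rho\to0$, $\eta\to0$, $\delta\to0$, $L\to\infty$, with $\eta$ and $L$ introduced below.

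*Step 1: finitely many particles.* Let $\Lambda=[-L/\rho,L/\rho]$, and consider the Gaussian state with one-particle density matrix $Q=\rho1_\Lambda\mathsf F1_\Lambda$. It agrees with our initial state on $\Lambda$.

By the Lieb–Robinson bound [18], an even local observable evolved for time $t$ is within $Ce^{c|t|-d}$ of one supported at distance at most $d$. At time $\tau/\rho$ the two states thus agree locally, up to $O(e^{-1/\rho})$, except in boundary layers of width $O(1+\tau)/\rho$. The remaining sites of $\Lambda$ carry on average all but $O(1+\tau)$ of the particles. Hence $O=\sum_xa_{xm}^\dagger a_{x+j,l}$ has expectation

$$
2L\rho^{-1}[\mathsf C_j(\tau/\rho)]_{lm}+O(1+\tau).
$$

The analogous estimate holds for the classical gas. It therefore suffices to show, at fixed $L$, that $\langle O\rangle$ tends to the classical expectation of $\sum_ie^{ik_ij}u_l(p_i)u_m(p_i)$.

*Step 2: wave packets.* The $n$-particle block of the state is $\det(1-Q)\wedge^n[Q/(1-Q)]$. Its trace is at most $C^n/n!$, and $\|O\|\le n$ on this block, so we may fix $n$.

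Choose finitely many smooth $\mathbb C^2$-valued functions $\chi_e(k)$, with supports of diameter at most $\eta$, such that $\sum_e\chi_e\chi_e^\dagger\to\mathsf F$ uniformly as $\eta\to0$. Put $\hat\psi_{xe}=e^{-ikx}\chi_e$ and $Q'=\rho\sum_{x\in\Lambda,e}|\psi_{xe}\rangle\langle\psi_{xe}|$. Parseval's identity and the rapid decay of $\psi_{xe}$ give $\|Q'\|\le C\rho$ and $\|Q-Q'\|_1\to0$. Up to a vanishing error in trace norm, the block is

$$
\varrho=e^{-2L}\wedge^nQ'=e^{-2L}\frac{\rho^n}{n!}\sum|\psi_{x_1e_1}\wedge\dots\wedge\psi_{x_ne_n}\rangle\langle\psi_{x_1e_1}\wedge\dots\wedge\psi_{x_ne_n}|\le(C\rho)^n. \tag{D1}
$$

*Step 3: triple encounters.* At the rescaled times $0,\delta,2\delta,\dots$ insert the position projection onto uncrowded configurations. For any orthogonal projections [19],

$$
\|\Psi-\mathcal P_m\cdots\mathcal P_1\Psi\|^2\le\sum_i\|(1-\mathcal P_i)\Psi\|^2 .
$$

This follows by induction from the orthogonal decomposition $\Psi-\mathcal P\Phi=(1-\mathcal P)\Psi+\mathcal P(\Psi-\Phi)$. We apply it in the Heisenberg picture and average over (D1).

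The interaction is diagonal in position. Conjugation with exponential weights therefore bounds the amplitude for a displacement $d$ in time $t$ by $C_ne^{c_n|t|-d}$. The particles thus stay in a box of side $O(1/\rho)$, which contains $O(\delta^2\rho^{-n})$ crowded configurations. The operator bound in (D1) holds at all times, so each projection contributes $O(\delta^2)$. All projections together change $\langle O\rangle$ by $O(\sqrt\delta)$, uniformly in $\eta$.

*Step 4: one collision.* A *packet* at $(x_i,p_i)_{i\le n}$ is the antisymmetrization of a momentum-space function $Ae^{-i\phi/\rho}$. Here $A$ is smooth and supported within $O(\eta)$ of $(p_i)$, and $\phi$ is real with $\partial\phi/\partial k_i=x_i+O(\eta)$. All derivatives are bounded uniformly in $\rho$. Each determinant in (D1) is a sum of $2^n$ packets, one for each choice of bands.

Integration by parts shows that, up to $O(\rho^\infty)$ in norm, the particles lie within $O(\eta)/\rho$ of the sites $x_i/\rho$. Free evolution for a time $t/\rho$ adds $t\sum\zeta_i$ to $\phi$, and so moves the packet along the classical lines. While the $x_i$ are distinct, the interaction contributes $O(\rho^\infty)$ by Duhamel's formula. Away from the boundary of the crowded set, the projections act as $0$ or $1$ with the same accuracy.

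Suppose that particles 1 and 2 alone collide, with independent momenta. Choose a short fixed window $[t_-,t_+]$ around the collision, and then take $\eta$ small. The displacement bound keeps all other pairs apart during the window. We may therefore evolve with $H_{12}=H_0+V_{12}$, antisymmetrizing in particles 1 and 2 first and in the others afterwards.

Let $\psi$ be the incoming packet, freely evolved back to time zero. By Lemma 1(b), all channels have $v_1\ne v_2$. Near this $(K,E)$ the channels, the spectral density $\sum\lambda_\alpha/2\pi$, and its Hilbert transform are smooth, and hence so is $T$. Consequently $S\psi$ is a sum of packets, one per channel, each with the same phase as a function of $(K,E,k_3,\dots,k_n)$. By (C1) they sit on the classical outgoing lines. The measure $|A|^2dp$ is transported with the factor $r_{\alpha\alpha'}$.

Outside the window, the free separation of the two particles is nonzero and grows linearly, both for $\psi$ and for $S\psi$. Integration by parts in $k_1$ at fixed $K$ bounds $\|V_{12}e^{-iH_0t/\rho}\psi\|$ there by $C_m\rho^m(1+|t|)^{-m}$ for every $m$, and likewise for $S\psi$. Cook's integral for the wave operators $\Omega_\pm$ now gives, with errors $O(\rho^\infty)$,

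$$
e^{-iH_{12}(t_+-t_-)/\rho}e^{-iH_0t_-/\rho}\psi\simeq\Omega_-e^{-iH_0t_+/\rho}\psi=\Omega_+e^{-iH_0t_+/\rho}S\psi\simeq e^{-iH_0t_+/\rho}S\psi .
$$

Iterating, we obtain at time $\tau$ a finite sum of packets, indexed by the initial bands and the unstopped histories of Appendix C.

*Step 5: cross terms.* The operator $O$ acts by a smooth matrix function of $k$. Its matrix element between two packets is therefore $O(\rho^\infty)$ for small $\eta$, unless they have the same set of points $(x_i,k_i)$.

Suppose that two different branches do have the same set. By the Proposition, some particle has different band indices in the two. Its two final positions differ by a linear form in the initial positions plus $\pm\tau[v(k,+)-v(k,-)]$. The bracket is nonzero for generic $k$. Equality of the positions is thus confined to a null set of initial data.

For given $n$ and $\delta$, we have used finitely many open conditions, which hold for almost all initial data. The estimates are uniform on compact sets where they hold, and the remaining terms of (D1) have arbitrarily small weight. Only diagonal terms survive. As $\rho\to0$ and $\eta\to0$, their weights become

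$$
\frac{e^{-2L}}{n!}\prod_if(p_i)\,dx_i\,dp_i\prod_{\text{collisions}}r_{\alpha\alpha'} .
$$

This is the law of the stopped classical gas. Letting $\delta\to0$, summing over $n$, and letting $L\to\infty$ proves (3). ∎

## E. Entropy production

Let $\mathcal H_\ell(\tau)$ be the relative entropy, with respect to $\mathbb G$, of the gas in an interval of length $\ell$. It is superadditive in $\ell$, so $\mathcal H(\tau)=\lim\mathcal H_\ell/\ell=\sup\mathcal H_\ell/\ell$ exists. We have $\mathcal H(0)=I(f)$. Finite propagation speed and the data processing inequality show that $\mathcal H$ is nonincreasing.

*Local entropy loss.* Fix $R$. Let $U_\tau$ be the density with respect to $\mathbb G$ of the configuration in $[-R,R]$, and let $U_\tau'$ be the density after applying $\mathcal K_R$. Let $\Delta(\tau)$ be the resulting loss of relative entropy.

Place $m$ triangles side by side. The total relative entropy is the sum of the $m$ marginal ones and of the relative entropy with respect to the product of the marginals. The last term cannot increase under a product kernel. The outgoing lines generate the configuration between the first and last apex. Hence

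$$
\mathcal H_{2R(m-1)}(\tau+R/\bar v)\le\mathcal H_{2Rm}(\tau)-m\Delta(\tau).
$$

It follows that $\Delta(\tau)\le2R[\mathcal H(\tau)-\mathcal H(\tau+R/\bar v)]\to0$.

The law $\mathbb J(d\omega,d\omega')=\mathbb G(d\omega)\mathcal K_R(\omega,d\omega')$ has both marginals equal to $\mathbb G$. The loss $\Delta$ is the relative entropy of $U_\tau(\omega)\mathbb J$ with respect to $U'_\tau(\omega')\mathbb J$. By Pinsker's inequality,

$$
\int|U_\tau(\omega)-U'_\tau(\omega')|\,d\mathbb J\le\sqrt{2\Delta(\tau)}\to0. \tag{E1}
$$

*Limit states.* The bound $\mathcal H_{2R}\le2RI(f)$ makes the $U_\tau$ weakly relatively compact in $L^1$. Along a subsequence of $(\tau_n)$ they converge for all integer $R$. The limits $U$ define a translation-invariant point process obeying the same entropy bound. The particle number has exponential moments under $\mathbb G$, so the entropy bound makes it uniformly integrable. Thus $F_{\tau_n}$ converges weakly to the intensity $F_\infty$ of this process.

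The left side of (E1) is convex and continuous in $U_\tau$, hence weakly lower semicontinuous. So $U(\omega)=U'(\omega')$ for $\mathbb J$-almost all $(\omega,\omega')$. By Lemma 3 the history with only trivial outcomes has positive probability, which gives $U=U'$. Histories with exactly one nontrivial outcome also have positive probability. Therefore $U$ is almost everywhere invariant under changing the channel of any two lines that cross in $\triangle_R$.

By the ergodic theorem, $R^{-1}\sum_{|x_i|\le R}\delta_{(x_i/R,p_i)}$ converges almost surely to $dx\otimes g$, where $g$ is a random measure with mean $F_\infty$. For continuous functions $\phi_1,\dots,\phi_m$, put

$$
\Xi=\max_l\Big[\sum_{|x_i|\le R}\phi_l(p_i)-2R\int(e^{\phi_l}-1)M\,dp\Big].
$$

Then $\int e^\Xi d\mathbb G\le m$, so the entropy inequality gives $\mathbb E\,\Xi\le2RI(f)+\ln m$. Divide by $2R$, let $R\to\infty$, and exhaust a countable dense family. The variational formula for $I$ shows that $g$ is almost surely a function, with $\mathbb E\,I(g)\le I(f)$.

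*Detailed balance.* Take two channels $\alpha,\alpha'$ defined smoothly on a small open set of $(K,E)$, and a continuous function $b$ with compact support there. Give a pair of lines crossing in $\triangle_R$ the weight $b$ in channel $\alpha$, the weight $-b$ in channel $\alpha'$, and zero otherwise. Let $\Psi$ be a continuous function of a finite measure that vanishes for large total mass.

The Mecke formula [20] writes a $\mathbb G$-expectation of a sum over pairs as an integral over two added lines, with density $M(p_1)M(p_2)$. This factor, $U$, and the measure (C1) do not depend on the channel. Hence

$$
\mathbb E\sum_{\text{pairs}}(\text{weight})\;\Psi\Big(\frac1{2R}\sum_{\text{other lines}}\delta_{p_i}\Big)=0 .
$$

Divide by $R^2$ and let $R\to\infty$. The cutoff in $\Psi$ allows bounded convergence, and (C1) gives

$$
\mathbb E\Big[\Psi(g)\int dK\,dE\;b\,\big(g(p_1)g(p_2)-g(p_1')g(p_2')\big)\Big]=0 .
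$$

Since $\Psi$ is arbitrary, the integral vanishes almost surely. A countable family of $b$ yields (5).

## F. Collision invariants

**Lemma 4.** *Assume (4). If an integrable $g\ge0$ satisfies (5) and is nonzero on both bands, then $g=z'e^{-\beta'\zeta}$.*

*Proof. Step 1: a supply of collisions.* For $p_1,p_2$ in different bands, regard $\zeta_1+\zeta_2$ at fixed $K$ as a periodic function $e_K(k_1)$. Its degenerate critical points satisfy $v_1=v_2$ and $\dot v_1+\dot v_2=0$, where the dot denotes $d/dk$.

There are finitely many such pairs. Otherwise they would contain an analytic arc, along which $\dot v_1\,dK=0$. The zeros of $\dot v$ are isolated, so $K$ would be constant on the arc. Then $E$ would be constant too, contrary to (S).

Fix any $p_1$. For all but finitely many $p_2$, the function $e_K$ has only nondegenerate critical points and $v_1\ne v_2$. By periodicity, $e_K$ crosses the level $E$ transversally somewhere else. This gives a second channel $\{p_1',p_2'\}$, with $p_i'$ in the band of $p_i$, that depends analytically on the incoming pair. It satisfies

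$$
\frac{\partial k_1'}{\partial k_2}=\frac{v_2-v_2'}{v_1'-v_2'},\qquad\frac{\partial k_2'}{\partial k_2}=\frac{v_1'-v_2}{v_1'-v_2'} .
$$

If either derivative vanished identically, one outgoing point would be constant and the other a nontrivial translate of $p_2$, contrary to (S). So for *every* $p_1$ and almost every $p_2$, both derivatives are nonzero.

*Step 2: regularity.* Let $\iota$ be the indicator of $\{g>0\}$. Given any point, choose a partner as in Step 1 that is a density point of $\{g>0\}$, and a smooth bump $\chi$ of integral one near that partner. For almost every nearby $p_1$,

$$
\iota(p_1)\int\chi\,\iota\,dp_2=\int\chi(p_2)\,\iota(p_1')\,\iota(p_2')\,dp_2 .
$$

The right side is continuous in $p_1$, because $p_2\mapsto p_i'$ are local diffeomorphisms depending smoothly on $p_1$. So $\iota$ is locally constant, and $g>0$ almost everywhere.

Put $y=\ln g$. For large $m$ the set $\{|y|>m\}$ has small measure. For almost every nearby $p_1$ we can therefore choose $p_2$ so that $p_2,p_1',p_2'$ all avoid it, which gives $|y(p_1)|\le3m$. Thus $y$ is bounded, and

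$$
y(p_1)=\int\chi(p_2)\,[y(p_1')+y(p_2')-y(p_2)]\,dp_2 .
$$

Changing variables to $p_1'$ and $p_2'$ in the first two terms shows that $y$ is smooth.

*Step 3: grazing collisions.* Differentiate $y_1+y_2=y_1'+y_2'$ with respect to $(K,E)$. By the chain rule, the four points $(v,\dot y)$ of a collision with $v_1\ne v_2$ and $v_1'\ne v_2'$ lie on one straight line.

Let $p_2$ lie in the band with the smaller maximal speed. With finitely many exceptions, there is a $p_1$ in the other band with $v_1=v_2$ and with $\dot v_1$, $\dot v_2$, $\dot v_1+\dot v_2$ all nonzero. Near these two points write $\dot y=Y_1(v)$ and $\dot y=Y_2(v)$.

Each nearby pair of equal velocities is a nondegenerate extremum of $e_K$. The sum $y_1+y_2$ takes equal values at points of equal energy on its two sides, so Rolle's theorem gives $Y_1=Y_2=:Y$. By Lemma 1(b), there are collisions arbitrarily close to the extremum with four distinct velocities. Their collinearity forces $d^2Y/dv^2=0$.

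Thus $\dot y$ is locally affine in $v$ on this band, away from finitely many points. By smoothness, $\dot y=c_0-\beta'v$ on the whole band. In the collisions of Step 1, $p_2$ and $p_2'$ give two distinct points of this line, so the formula also holds for every $p_1$ in the other band. Periodicity gives $c_0=0$. Hence $g=z_\pm e^{-\beta'\zeta}$ on the two bands.

*Step 4: equal fugacities.* At $K=0$, mixed pairs have energies filling $[V-2|J|,V+2|J|]$. Pairs in the upper band start at $V-2|J|+\sqrt{(V-2|J|)^2+4\gamma^2}$. For $V>0$, condition (4) places this value inside the interval. For $V<0$, the same holds for the largest energy of pairs in the lower band. The overlap persists for nearby $K$, and (5) gives $z_+=z_-$. ∎

Appendix E and Lemma 4 prove Theorem 2(a).

*Proof of Theorem 2(b).* Let $\mathcal Tg$ be the unique function $(c_1+c_2\zeta)M$ with the same particle number and energy as $g$. The map $\mathcal T$ is linear and bounded on $L^1$, and $\mathcal TF_\infty=M$ by the conservation laws. We claim that every solution of (5) obeys

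$$
\|g-\mathcal Tg\|_1\le C_MI(g).
$$

Since $\int g\,dp\le I(g)+e-1$, it suffices to consider small $I(g)$. Then $g$ is close to $M$ in $L^1$, so both bands are occupied. By Lemma 4, $g=Me^{c_1+c_2\zeta}$ with small $c_1,c_2$. Taylor expansion gives $\|g-\mathcal Tg\|_1=O(c_1^2+c_2^2)$, while $I(g)$ is at least a positive multiple of $c_1^2+c_2^2$. This proves the claim, and therefore

$$
\|F_\infty-M\|_1=\|\mathbb E(g-\mathcal Tg)\|_1\le C_M\,\mathbb E\,I(g)\le C_MI(f).\qquad∎
$$
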